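\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\bp{\mathbb{P}}
\newcommand\Ec{\mathcal{E}}
\newcommand\Eq{\hat{\mathcal{E}}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Qc{\mathcal{Q}}
\newcommand\Vc{\mathcal{V}}
\newcommand\Ic{\mathcal{I}}
\newcommand\dd{\mathrm{d}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Off}{Off}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{The implicit degree of a canal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The offsets of a canal surface fit together into a hypersurface $\Gamma\subset\bp^4$. Dohm and Zube showed that $\deg\Gamma=6n-4$ for a general rational spine curve of degree $n$, and conjectured a formula for arbitrary spine curves. We prove this conjecture, in every genus. We then find all values of $\deg\Gamma$ for rational spine curves. For $n\geq3$ they are the integers from $n+3$ to $6n-4$ other than $6n-5$, together with $n+2$ when $n$ is even and at least $6$. We also compute the degree of each individual offset. As a consequence, a rational spine curve of a canal surface of degree $D$ has degree at most $4D-6$, and we show that this bound is attained for every $D\geq2$.
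\end{abstract}

\section{Introduction}

A sphere with moving centre $c(t)$ and radius $r(t)$ envelops a canal surface $\Cc$. Such surfaces serve as blends in geometric modelling, and they are rational as soon as the spine curve $x=(c,r)$ in $\R^4$ is rational \cite{PP}. The cost of working with their implicit equations depends on the degree, which one would like to read off from the spine curve.

Dohm and Zube \cite{DZ} attached two hypersurfaces to a rational spine curve $x=e/e_0$ of degree $n$. One is the dual variety $\Vc\subset\bp^5$ of the lift of the curve to the Lie quadric. The other is a hypersurface $\Gamma\subset\bp^4$ which contains all offsets of $\Cc$. They proved that $\deg\Gamma=6n-4$ for curves of ``general type''. This hypothesis excludes cusps, multiple poles and isotropic points at infinity, so it already fails for the torus. For arbitrary curves they conjectured \cite[Section 6]{DZ} that
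\begin{equation}\label{conj}
\deg\Gamma=\deg\Vc+\deg w-\deg\gcd(w),\qquad w=e'e_0-ee_0'.
\end{equation}
They also remarked that the value $6n-5$ seems not to occur, and they left the lower bound open \cite[Section 7]{DZ}.

Here we settle these three questions. We prove \eqref{conj} for every properly parametrized spine curve except the isotropic lines, for which $\Vc$ and $\Gamma$ are not hypersurfaces. The proof works in any genus and expresses $\deg\Gamma$ through the cusps and poles of the curve (Theorem~\ref{main}). For rational curves, the set of values of $\deg\Gamma$ is $\{3,4,5,6,8\}$ if $n=2$, and for $n\geq3$ it is
$$\{n+3,n+4,\ldots,6n-6\}\cup\{6n-4\},$$
enlarged by $n+2$ exactly when $n$ is even and $n\geq6$ (Theorem~\ref{values}). A particular offset can have much smaller degree than $\Gamma$. We give its exact degree (Theorem~\ref{offsets}) and the sharp inequality $n\leq4\deg\Cc-6$ (Theorem~\ref{bounds}). For a single canal surface we do not list all degrees that occur below $n+3$.

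The closest earlier work is \cite{DZ}. For polynomial spine curves the upper bound $4n-2$ comes from \cite{XFS}. A resultant formula for the degree of the generic offset to a parametrized surface is given in \cite{SS}, and the recovery of the spine curve from an implicit equation is treated in \cite{VL}. Under transversality assumptions, the degree of a projective analogue of $\Gamma$ is expressed in \cite{OS} through the Euclidean distance degree of \cite{DHOST}. Degrees of envelopes of normal spaces of curves in general position are computed in \cite{Pie}. Our concern is with curves in special position.

In the next section we prove a degree formula for the envelope of any algebraic family of spheres. We then show that it applies to $\Gamma$ and to the offsets, and determine how many times they are traced. The following two sections contain the proof of \eqref{conj} and the list of possible degrees. After that we turn to the canal surface itself, and we end with examples.

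\section{Envelopes of families of spheres.}\label{env}

Varieties are complex, and the degree of a hypersurface is that of its reduced equation. Let $X$ be a smooth irreducible projective curve of genus $g$, defined over $\R$ and with real points. The order $\ord_P$ of a vector of rational functions or differentials at $P\in X$ is the least order of its entries. For a nonzero vector $\omega$ of rational differentials we put
$$\deg\omega=2g-2-\sum_{P\in X}\ord_P\omega .$$
This is the degree of the pull-back of a hyperplane under the map to projective space given by $\omega$. It is nonnegative, and zero only if this map is constant.

We recall two classical facts. Let $\eta$ be a map from $X$ to a projective space whose image spans a $\bp^s$. Let $L_0\subset\cdots\subset L_s$ be the osculating subbundles of the trivial bundle, so that $L_j$ is generically spanned by $\eta,\eta',\ldots,\eta^{(j)}$. Put $n_j=-\deg L_j\geq0$. Then $n_0$ is the degree of the pull-back of a hyperplane, and $n_1=\deg(\eta\wedge\dd\eta)$. The Pl\"ucker formulas \cite[Chapter 2, \S4]{GH} give
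\begin{equation}\label{plucker}
n_{j+1}-n_j\leq n_j-n_{j-1}+2g-2\qquad(1\leq j<s).
\end{equation}
If $s\geq2$ and $\eta$ is birational onto its image, the dual variety of $\eta(X)$ is a hypersurface of degree $n_1$. This uses biduality \cite[Chapter 1]{GKZ}, by which a general tangent hyperplane touches the curve only once.

Let $\ell\in\{3,4\}$. We equip $\C^\ell$ with the bilinear form $\ip{\cdot}{\cdot}$ belonging to $y_1^2+y_2^2+y_3^2$ if $\ell=3$ and to $y_1^2+y_2^2+y_3^2-y_4^2$ if $\ell=4$. In both cases there is no real totally isotropic subspace of dimension $\ell-2$. Real rational maps $c:X\dashrightarrow\C^\ell$ and $f:X\dashrightarrow\C$ define the family of spheres
$$F(t,y)=\ip yy-2\ip{c(t)}y+f(t)=0 .$$
We assume that the family is \emph{not a pencil}, i.e.\ that the image of $\eta=(f:1:c)$ does not lie in a line. In particular $c$ is not constant. Up to order and signs, $\eta\wedge\dd\eta$ is the Pl\"ucker vector
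\begin{equation}\label{Pi}
\Pi=(\dd c,\ \dd f,\ c\wedge\dd c,\ f\,\dd c-c\,\dd f).
\end{equation}

\begin{defn}
Let $X^\circ\subset X$ be the open set where $c$ and $f$ are regular and $\dd c\neq0$. Put
$$\Ic=\{(t,y)\in X^\circ\times\C^\ell\mid F=\dd F=0\},$$
where $\dd$ is the differential along $X$, and let $\pi(t,y)=y$. The \emph{envelope} $\Sigma$ is the closure of $\pi(\Ic)$ in $\bp^\ell$.
\end{defn}

A general point of $\Sigma$ will mean a general point of any of its components.

\begin{lem}\label{incidence}
The scheme $\Ic$ is generically reduced and has pure dimension $\ell-1$. Each of its components dominates $X$ and is mapped generically finitely by $\pi$. If $y\in\Sigma$ is general and $(t,y)\in\Ic$, then $y-c(t)$ is a nonzero normal vector of $\Sigma$ at $y$.
\end{lem}

\begin{proof}
The equation $\dd F=0$ defines a bundle of affine hyperplanes over $X^\circ$, and $F$ has degree two on each of them. This gives the dimension and the dominance. For general $t$ the form has rank at least two on $c'(t)^\perp$. This is automatic for $\ell=4$, and for $\ell=3$ it holds because $c$ is real. Hence the general fibre over $X$ is reduced.

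If $\pi$ is not generically finite on some component, its image $Z$ has dimension $\ell-2$ and lies on all spheres of the family. So does the conjugate $\overline Z$. The differences $F(t_1,\cdot)-F(t_2,\cdot)$ are affine functions which vanish on $Z\cup\overline Z$. Two of them are independent, since the family is not a pencil. Thus $Z$ is dense in a real affine subspace of dimension $\ell-2$. This subspace lies on a sphere, so its direction is totally isotropic, which is impossible.

Finally, $\pi$ is \'etale over a general point of $\Sigma$, and differentiating $F=0$ along $\Ic$ gives $\ip{y-c(t)}{\dd y}=0$. The points $c(t)$ form only a curve, so $y\neq c(t)$.
\end{proof}

\begin{prop}\label{formula}
If a general point of $\Sigma$ has $k$ preimages in $\Ic$, then
$$k\deg\Sigma=4g-4-\sum_{P\in X}\nu_P,$$
where
$$\nu_P=\min\{2\ord_P(\dd c,\dd f),\ \ord_P\dd c+\ord_P\Pi\}.$$
\end{prop}

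\begin{proof}
Take a general line $y=a+sv$. By Lemma~\ref{incidence} its preimage in $\Ic$ consists of $k\deg\Sigma$ reduced points. On this line $\dd F=A-2sB$, where
$$A=\dd f-2\ip a{\dd c},\qquad B=\ip v{\dd c}.$$
Substituting $s=A/2B$ in $4B^2F$ gives the quadratic differential
$$N=\ip vv A^2+4B\ip vU,\qquad U=F(\cdot,a)\,\dd c+(a-c)A .$$
For general $a$ and $v$, the differentials $A$ and $B$ have no common zero on $X^\circ$. A zero of $B$ therefore gives neither a point of the preimage nor a zero of $N$. Hence $N$ has exactly $k\deg\Sigma$ zeros on $X^\circ$, counted with multiplicity. The divisor of a quadratic differential has degree $4g-4$, and $\nu_P=0$ on $X^\circ$. So it remains to show that $\ord_PN=\nu_P$ for fixed $P$ and general $a,v$.

The homogeneous parts of $U$ with respect to $a$ are
$$f\,\dd c-c\,\dd f,\qquad a\,\dd f+2\ip a{\dd c}c-2\ip ac\,\dd c,\qquad \ip aa\,\dd c-2\ip a{\dd c}a .$$
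The second is the sum of a scalar map and a skew map applied to $a$, so its coefficients span the same space as $\dd f$ and the entries of $c\wedge\dd c$. The coefficients of the third span the same space as the entries of $\dd c$. For general $a,v$ we obtain
$$\ord_P\ip vU=\ord_P\Pi,\quad \ord_PA=\ord_P(\dd c,\dd f),\quad \ord_PB=\ord_P\dd c .$$
The leading Laurent coefficients of the two summands of $N$ are polynomials in $a,v$, and they cannot cancel. Indeed, the first is the irreducible quadratic form $\ip vv$ times a polynomial in $a$, while the second has a linear form in $v$ as a factor.
\end{proof}

\section{The dual variety, the hypersurface $\Gamma$ and the offsets.}

A \emph{spine curve} $\Ec\subset\bp^4$ is the closed image of a real rational map $x=(c,r):X\dashrightarrow\C^3\times\C$ which is birational onto its image. We put $n=\deg\Ec$ and $f=\ip xx$. \emph{We always assume that $\Ec$ is not an isotropic line.} Then
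\begin{equation}\label{chords}
\ip{x(t_1)-x(t_2)}{x(t_1)-x(t_2)}\not\equiv0\quad\mbox{on }X\times X,
\end{equation}
for otherwise the real chords would span a totally isotropic subspace, which has dimension one.

We recall the constructions of \cite{DZ}. The Lie product $[\cdot,\cdot]$ on $\C^6$ belongs to the quadratic form $\ip yy-uy_0$ in the coordinates $(u,y_0,y)$. This form defines the Lie quadric $\Qc\subset\bp^5$. The vector $\xi=(f,1,x)$ parametrizes a curve $\Eq\subset\Qc$. It is not a line, because the function in \eqref{chords} equals $-2[\xi(t_1),\xi(t_2)]$. Put
$$H(t)=u-2\ip{x(t)}y+f(t)y_0 .$$
The dual variety $\Vc$ of $\Eq$ is the union of the spaces $\{H(t)=H'(t)=0\}$ for general $t$ and of their limits. The hypersurface $\Gamma$ is the closed image of $\Vc\cap\Qc$ under the projection from the improper point $q=(1:0:\cdots:0)$. For $d\in\R$, the offset $\Off_d\subset\bp^3$ is obtained in the same way after setting $y_4=-dy_0$ in $H$ and in the equation of $\Qc$. The canal surface is $\Cc=\Off_0$.

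The spheres with centre $c$ and radius $r+d$ correspond to
$$\eta_d=(f_d,1,c),\qquad f_d=\ip cc-(r+d)^2=f-2dr-d^2 .$$

\begin{defn}
We call $d$ \emph{admissible} if $r+d\not\equiv0$ and the family $\eta_d$ is not a pencil. We put $k_d=2$ if $\Ec$ is invariant under the reflection $(c,r)\mapsto(c,-2d-r)$, and $k_d=1$ otherwise.
\end{defn}

If $d$ is not admissible, the spheres do not envelop a real surface. If it is, $k_d$ is the degree of the map $X\to\eta_d(X)$.

\begin{prop}\label{traced}
1. $\Gamma$ is the envelope of the family $(f:1:x)$ in $\C^4$, and $k=1$.\\
2. For admissible $d$, $\Off_d$ is the envelope of the family $\eta_d$ in $\C^3$. All preimages of a general point belong to the same sphere, so $k=k_d$.
\end{prop}

\begin{proof}
In both cases the spaces $\{H=H'=0\}$ and their limits form a $\bp^{\ell-1}$-bundle over $X$. No fibre lies in a smooth quadric of dimension $\ell$. So the quadric cuts out a divisor whose components all dominate $X$. The general fibre of this divisor has pure dimension $\ell-2$ and meets $\{y_0=0\}$ in dimension $\ell-3$. Hence its part with $y_0\neq0$ and $t\in X^\circ$, which is $\Ic$, is dense. This identifies the envelopes.

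Let $y$ be a general point with two preimages $(t_1,y)$ and $(t_2,y)$. By Lemma~\ref{incidence}, $t_1$ and $t_2$ avoid any given finite subset of $X$.

In the first case, $x(t_1)\neq x(t_2)$, and the isotropic vectors $y-x(t_1)$ and $y-x(t_2)$ are proportional by Lemma~\ref{incidence}. So $y$ lies on an isotropic chord. By \eqref{chords} these chords sweep out at most a surface, whereas $\Gamma$ has pure dimension three. This contradiction shows that $k=1$.

In the second case we may take $d=0$. Write $c_i=c(t_i)$ and $r_i=r(t_i)\neq0$. Then $y-c_2=\lambda(y-c_1)$ with $\lambda=\pm r_2/r_1$. If $\lambda=1$, the two spheres coincide. Otherwise $(t_1,t_2)$ leaves at most two choices for $y$, and
$$\ip{c_1-c_2}{c_1-c_2}=(r_1\mp r_2)^2 .$$
As $y$ moves in a surface, one of these two equations holds on all of $X\times X$. The one with $r_1-r_2$ contradicts \eqref{chords}. The one with $r_1+r_2$ gives $r\equiv0$ on the diagonal, which is excluded.
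\end{proof}

\section{The implicit degree of the hypersurface $\Gamma$.}

From now on $\Pi$ is the Pl\"ucker vector of $\xi$, and $n_j$ are the numbers attached to $\Eq$. Thus $\deg\Vc=n_1=\deg\Pi$. The \emph{indicatrix} is the map $X\to\bp^3$ given by $\dd x$, and we put $\gamma=\deg\dd x$. For a rational curve $x=e/e_0$ we have $x'=w/e_0^2$, so
$$\gamma=\deg w-\deg\gcd(w).$$
A point of $X$ is \emph{finite} if it is not a pole of $x$. Let $\kappa$ be the sum of $\ord_P\dd x$ over all finite points. It counts the finite cusps.

\begin{defn}
At a pole $P$ put $m_P=-\ord_Px$ and $b_P=-\ord_P\xi$, so that $m_P\leq b_P\leq2m_P$. The pole is \emph{improper} if $b_P>m_P$ and \emph{flat} if $b_P=m_P$. At a flat pole let $\rho_P$ be the multiplicity of the branch of $\Eq$, so that $1\leq\rho_P\leq m_P$. We put
$$\delta_P=\begin{cases}b_P&\mbox{if $P$ is improper,}\\ m_P-\rho_P&\mbox{if $P$ is flat.}\end{cases}$$
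\end{defn}

At an improper pole $\Eq$ passes through $q$, and at a flat pole the moving sphere tends to a plane. Note that $n=\sum m_P$ and $n_0=\sum b_P$.

\begin{lem}\label{local}
We have $\ord_P\Pi=\ord_P\dd x$ at finite points and $\ord_P\Pi=\ord_P\dd x-\delta_P$ at poles. At every point, $\nu_P=\ord_P\dd x+\ord_P\Pi$.
\end{lem}

\begin{proof}
We drop the index $P$. At finite points use \eqref{Pi} and $\dd f=2\ip x{\dd x}$. At a pole, $\ord\dd x=-m-1$. If the pole is flat, choose a coordinate $x_i$ of order $-m$. The vector $\xi/x_i$ is regular and has an entry equal to $1$, so
\begin{equation}\label{flat}
\ord\Pi=\ord\dd(\xi/x_i)-2m=\rho-1-2m,
\end{equation}
as claimed. In both cases $\ord(\dd x,\dd f)=\ord\dd x\geq\ord\Pi$, which gives the value of $\nu$.

At an improper pole $f$ has order $-b$. The leading terms of $f\,\dd x$ and $x\,\dd f$ are in the ratio $m:b$, so their difference has order $-b-m-1$. All other entries of $\Pi$ have larger order. Finally, $b\leq2m$ gives
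$$2\ord(\dd x,\dd f)=-2b-2\geq-b-2m-2=\ord\dd x+\ord\Pi .\qedhere$$
\end{proof}

We can now prove the conjecture \eqref{conj}.

\begin{thm}\label{main}
For every spine curve of degree $n$ and genus $g$,
\begin{align}
\deg\Gamma&=\deg\Vc+\gamma\ =\ 2\gamma+\sum_{\rm poles}\delta_P\label{main1}\\
&=6n+4g-4-2\kappa-\sum_{\rm poles}(4m_P-2-\delta_P).\label{main2}
\end{align}
\end{thm}

\begin{proof}
Propositions~\ref{formula} and~\ref{traced} and Lemma~\ref{local} give $\deg\Gamma=\deg\Pi+\deg\dd x$ and $\deg\Pi=\gamma+\sum\delta_P$. For \eqref{main2}, substitute $\gamma=2g-2-\kappa+\sum(m_P+1)$.
\end{proof}

\begin{cor}\label{gap}
We have $\deg\Gamma=6n+4g-4$ if and only if $\kappa=0$ and all poles are simple with non-isotropic residue. Otherwise $\deg\Gamma\leq6n+4g-6$.
\end{cor}

\begin{proof}
At a simple pole, $4m_P-2-\delta_P$ is $0$ if the residue is non-isotropic and $2$ if it is isotropic. At a multiple pole it is at least $2m_P-2\geq2$.
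\end{proof}

\section{The possible degrees.}

In this section $X=\bp^1$ and $n\geq2$, so $\gamma\geq1$. We first treat the curves whose tangents are all isotropic.

\begin{lem}\label{null}
If $\ip{x'}{x'}\equiv0$, then $\deg\Gamma\geq n+3$.
\end{lem}

\begin{proof}
We have $[\xi,\xi]=[\xi',\xi']=0$, so $L_1$ is orthogonal to $L_2$. Moreover $[\xi'',\xi'']=\ip{x''}{x''}\not\equiv0$, since otherwise $x'$ and $x''$ would span a real totally isotropic plane. So the Lie product induces a nonzero map $(L_2/L_1)^{\otimes2}\to\mathcal O_X$, and $n_2\geq n_1$. By \eqref{plucker}, $n_1\geq n_0+2\geq n+2$. Now apply \eqref{main1}.
\end{proof}

If $\ip{x'}{x'}\not\equiv0$, we put $\tau_P=\ord_P\ip{\dd x}{\dd x}-2\ord_P\dd x\geq0$. This is the intersection multiplicity of the indicatrix with the absolute quadric $\{\ip yy=0\}$, and $\sum_P\tau_P=2\gamma$.

\begin{lem}\label{facts}
Suppose that $\ip{x'}{x'}\not\equiv0$.\\
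1. At a flat pole, $\tau_P\geq2\rho_P$.\\
2. The indicatrix is ramified at simple poles and at flat poles with $\rho_P\geq2$.\\
3. If $\Ec$ lies in a plane, then $\tau_P\geq m_P$ at every flat pole.
\end{lem}

\begin{proof}
Let $t$ be a local parameter at a flat pole, and write $\xi=x_i\tilde\xi$ as in \eqref{flat}. Then $\tilde\xi=\tilde\xi(0)+O(t^\rho)$. Hence $\ip{x'}{x'}=x_i^2[\tilde\xi',\tilde\xi']$ has order at least $2\rho-2-2m$, which proves 1. Also $x'=x_i'(v+O(t^\rho))$ with $v\neq0$. At a simple pole with residue $v$ we have $t^2x'=-v+O(t^2)$. This proves 2.

A translation does not change $m_P$, $b_P$ or $\tau_P$. So for 3 we may choose complex coordinates $z_1,z_2$ in the plane with $f=z_1z_2$ or $f=z_1^2$. At a flat pole $\ord f\geq-m$. In the first case one coordinate is therefore regular, and $\ord\ip{x'}{x'}\geq-m-1$. In the second case $\ord z_1\geq-m/2$, and $\ord\ip{x'}{x'}\geq-m-2$.
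\end{proof}

\begin{prop}\label{lower}
We have $\deg\Gamma\geq n+1$. If $n\geq3$, then $\deg\Gamma\geq n+2$, and equality is possible only for even $n\geq6$.
\end{prop}

\begin{proof}
By Lemma~\ref{null} we may assume $\ip{x'}{x'}\not\equiv0$. We rewrite \eqref{main1} as
$$\deg\Gamma=n+\gamma+\Delta,\qquad \Delta=\sum_{\rm improper}(b_P-m_P)+\Big(\gamma-\sum_{\rm flat}\rho_P\Big).$$
The last bracket is nonnegative by Lemma~\ref{facts}.1, which proves the first claim. Now let $n\geq3$ and $\gamma+\Delta\leq2$.

Suppose that $\gamma=1$. The indicatrix is an isomorphism onto a line. So $\Ec$ lies in a plane and, by Lemma~\ref{facts}.2, has no simple pole. If all poles are improper, then $\Delta\geq2$. Hence there is a flat pole $P$, and Lemma~\ref{facts} gives $\tau_P=m_P=2$. As $n\geq3$, there is another pole $P'$, and $\tau_{P'}=0$. Its leading coefficient is thus non-isotropic, so $\Delta\geq b_{P'}-m_{P'}=m_{P'}\geq2$. This is a contradiction.

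Therefore $\gamma=2$ and $\Delta=0$. All poles are flat, $\sum\rho_P=2$, and $n_0=n_1=n$. The curve $\Eq$ lies in no plane: since $n\geq3$, such a plane would lie in $\Qc$ and force $[\xi',\xi']\equiv0$. Applying \eqref{plucker} twice gives $n_2\leq n-2$ and $0\leq n_3\leq n-6$. So $n\geq6$. Since $\sum\tau_P=4$, Lemma~\ref{facts}.3 shows that $\Ec$ lies in no plane.

The indicatrix is then an isomorphism onto a conic. By Lemma~\ref{facts} there are exactly two poles, each with $\rho_P=1$ and $\tau_P=2$. Choose a complex parameter $t$ in which they are $0$ and $\infty$, and write the indicatrix as
$$v(t)=v_-t^{-1}+v_0+v_+t$$
with independent vectors $v_-,v_0,v_+$. Then $\ip vv$ is a nonzero constant, which we scale to $1$. With $\alpha=\ip{v_0}{v_0}$ this means
$$\ip{v_\pm}{v_\pm}=\ip{v_\pm}{v_0}=0,\qquad 2\ip{v_+}{v_-}=1-\alpha .$$
We have $tx'=(\sum a_jt^j)v$ for a Laurent polynomial $\sum a_jt^j$. Since $x'$ has no residue, $a_{-1}=a_0=a_1=0$. After a translation,
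$$x=\sum_ja_jt^j\Big(\frac{v_-t^{-1}}{j-1}+\frac{v_0}j+\frac{v_+t}{j+1}\Big).$$
Let $p$ and $-p'$ be the largest and the smallest index with $a_j\neq0$. As $\infty$ and $0$ are poles, $p,p'\geq2$, and their orders are $p+1$ and $p'+1$. The coefficient of $t^{2p}$ in $\ip xx$ is
$$a_p^2\Big(\frac\alpha{p^2}+\frac{1-\alpha}{p^2-1}\Big)=a_p^2\,\frac{p^2-\alpha}{p^2(p^2-1)} .$$
It vanishes, because the pole is flat and $2p>p+1$. So $\alpha=p^2$, and in the same way $\alpha=p'^2$. Hence $n=2p+2$ is even.
\end{proof}

No further restrictions exist.

\begin{thm}\label{values}
For rational spine curves of degree $n$, the set of values of $\deg\Gamma$ is
$$\begin{array}{ll}
\{3,4,5,6,8\}&\mbox{if $n=2$,}\\
\{n+3,\ldots,6n-6\}\cup\{6n-4\}&\mbox{if $n=4$, or $n\geq3$ is odd,}\\
\{n+2,\ldots,6n-6\}\cup\{6n-4\}&\mbox{if $n\geq6$ is even.}
\end{array}$$
Each value is attained by a curve with $\ip{x'}{x'}>0$ on a real interval, so that the spheres have a real envelope.
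\end{thm}

\begin{proof}
Corollary~\ref{gap} and Proposition~\ref{lower} exclude all other values. We construct the listed ones in three groups.

\emph{Values from $4n-3$ upwards.} Consider the curves
$$(t,0,0,0)+\sum_{i=1}^{n-1}\frac{v_i}{t-i},\qquad (t,0,t^2+t,t^2)+\sum_{i=1}^{n-2}\frac{v_i}{t-i},$$
where $j$ of the vectors $v_i$ equal $(0,1,0,1)$ and the others equal $(0,1,0,0)$. Their first coordinate shows that they are birational and that $\kappa=0$. The second curve has $m_\infty=2$ and $b_\infty=3$. By \eqref{main2} the degrees are $6n-4-2j$ with $0\leq j\leq n-1$, and $6n-7-2j$ with $0\leq j\leq n-2$. In both cases $\ip{x'}{x'}>0$ for large $t$.

\emph{Values up to $4n-4$.} Let $A$ and $B$ be coprime real polynomials of degrees $n-2$ and $n$, with $s_A$ and $s_B$ distinct roots. Put
\begin{equation}\label{cone}
x=\frac AB\,(2t,\ 0,\ t^2-1,\ t^2+1).
\end{equation}
The direction of $x$ runs isomorphically over a conic. So $x$ is birational of degree $n$, and its finite cusps are the multiple roots of $A$, with $\kappa=n-2-s_A$. As $f=0$, all poles are flat, and the conic shows that $\rho_P=1$. Hence $\gamma=s_A+s_B$ and
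$$\deg\Gamma=2\gamma+n-s_B=n+2s_A+s_B .$$
For $n\geq3$, the choices $1\leq s_A\leq n-2$ and $1\leq s_B\leq n$ give every value from $n+3$ to $4n-4$. For $n=2$ we get $3$ and $4$. Here $\ip{x'}{x'}=4A^2/B^2$.

\emph{The value $n+2$.} Let $n=2p+2$ with $p\geq2$. Put $x=\big(z_0,0,\frac12(z_+-z_-),\frac12(z_++z_-)\big)$, where
$$z_0=t^p-t^{-p},\quad z_+=t^{p+1}-\frac{p+1}{p-1}\,t^{1-p},\quad z_-=t^{p-1}-\frac{p-1}{p+1}\,t^{-p-1}.$$
Then $f=z_0^2-z_+z_-=4/(p^2-1)$ and
$$t\,(z_0',z_+',z_-')=(t^p+t^{-p})\,\big(p,\ (p+1)t,\ (p-1)t^{-1}\big).$$
So $\ip{x'}{x'}=(t^p+t^{-p})^2/t^2$, and the indicatrix is an isomorphism onto a conic. In particular $x$ is birational and $\gamma=2$. Both poles are flat of order $p+1$, with $\rho_P=1$ by Lemma~\ref{facts}.2. Hence $\deg\Gamma=4+2p=n+2$.
\end{proof}

\section{The implicit degree of the canal surface.}

\subsection{The degree of an offset.}

Let $X$ again have any genus. Let $\Pi_d$ be the Pl\"ucker vector of $\eta_d$. Its entries are linear combinations of those of $\Pi$, so
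$$\beta_P(d)=\ord_P\Pi_d-\ord_P\Pi\geq0 .$$

\begin{thm}\label{offsets}
For every admissible $d$,
$$k_d\deg\Off_d=\deg\Gamma-2\sum_{P\ \rm finite}\beta_P(d)-\sum_{P\ \rm flat}\beta_P(d).$$
If $c$ is not constant, then $\deg\Off_d=\deg\Gamma$ for all but finitely many $d$.
\end{thm}

\begin{proof}
Let $\nu$ and $\nu'$ be the numbers of Proposition~\ref{formula} at $P$ for $\xi$ and for $\eta_d$. Then $\nu'\geq\nu$, because neither term in the minimum can decrease. By Proposition~\ref{traced} we have to compute $\nu'-\nu$.

At a finite point, $\ord\Pi_d=\ord(\dd c,\dd f_d)$. So $\nu'=2\ord\Pi_d$, and $\nu'-\nu=2\beta_P(d)$.

At a flat pole, the leading coefficient of $x$ is isotropic, so $\ord c=-m$. Then $\ord\dd c=\ord\dd x\leq\ord\dd f_d$. Hence $\nu'=\ord\dd x+\ord\Pi_d$, and $\nu'-\nu=\beta_P(d)$.

At an improper pole, $\ord f_d=-b$ and $\nu=-b-2m-2$. If $\ord c=-m$, then $f_d\,\dd c-c\,\dd f_d$ has order $-b-m-1$, so $\nu'=\nu$. Otherwise $b=2m$ and $2\ord\dd f_d=\nu$, so again $\nu'=\nu$. This proves the formula.

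Now let $c$ be nonconstant. For $d\neq d'$, the coordinates of $\eta_d$ and $\eta_{d'}$ together span those of $\xi$. So $\eta_d$ is a pencil for at most one $d$. By \eqref{flat}, applied to $\xi$ and $\eta_d$ with a coordinate of $c$, each flat pole has $\beta_P(d)>0$ for at most one $d$. At a finite point,
\begin{equation}\label{beta}
\beta_P(d)=\ord_P(\dd c,(r+d)\,\dd r)-\ord_P(\dd c,\dd r),
\end{equation}
which is positive only if $\dd c$ vanishes at $P$ and $d=-r(P)$. Finally, $\Ec$ is invariant under the reflection for at most one $d$. Two reflections would generate a translation in the direction of $r$, which forces $c$ to be constant.
\end{proof}

In particular, every number in Theorem~\ref{values} is the degree of a canal surface with a rational spine curve of degree $n$.

\subsection{The smallest degree.}

\begin{prop}\label{quarter}
If $X=\bp^1$ and $0$ is admissible, then $\deg\Cc\geq2$ and $n\leq4\deg\Cc-6$.
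\end{prop}

\begin{proof}
Let $X'\cong\bp^1$ be the normalization of $\eta_0(X)$, and let $n_j'$ be the numbers attached to $\eta_0$ on $X'$. By \eqref{plucker}, $2\leq n_0'\leq2n_1'-2$. Since $r^2=\ip cc-f$, the vectors $\xi$ and $\eta_0$ have the same pole orders on $X$. Therefore
\begin{equation}\label{chain}
n\leq n_0=k_0n_0'\leq k_0(2n_1'-2).
\end{equation}
On $X'$ the envelope is traced once, so Proposition~\ref{formula} gives
$$\deg\Cc=n_1'+\deg\dd c+\sum_{P\in X'}\varepsilon_P,\qquad \varepsilon_P=\ord_P\dd c+\ord_P\Pi_0-\nu_P\geq0,$$
with all terms computed for $\eta_0$ on $X'$. Thus $\deg\Cc\geq n_1'\geq2$. The claim follows from \eqref{chain} unless $k_0=2$ and $\deg\Cc=n_1'$.

In that case all $\varepsilon_P$ vanish and the centres lie on a line, say $c=(0,0,c_3)$. The function $\dd f/\dd c_3$ is not constant, as the family is not a pencil. At one of its poles $P\in X'$ we have $\ord\dd f<\ord\dd c$, and $\varepsilon_P=0$ gives $\ord\Pi_0<\ord\dd f$. By \eqref{Pi} this is impossible if $c$ is regular at $P$. So $c$ and $f$ have poles of orders $j$ and $l$ with $l>j\geq1$. The points of $X$ over $P$ contribute $2l$ to $n_0$, and at most $\max(2j,l)\leq2l-2$ to $n$. Hence $n\leq n_0-2\leq4n_1'-6$.
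\end{proof}

The extremal surfaces will be built from a function $\psi$ whose square has an elementary primitive. Reading the vanishing of residues as an equilibrium of charges is a known device; see \cite{Lou} for its relation to the work of Burchnall and Chaundy. Finding an equilibrium as a maximum goes back to Stieltjes.

\begin{lem}\label{charges}
For every $h\geq0$ there are real numbers $\lambda>0$ and $\theta_1,\ldots,\theta_h$, with $0<|\theta_1|<\cdots<|\theta_h|<\pi$, such that the following holds for
$$\psi(\theta)=e^{-\lambda\theta}\prod_{j=1}^h\frac{\sin\frac12(\theta+\theta_j)}{\sin\frac12(\theta-\theta_j)} .$$
The function $\psi^2\sin\theta$ has a primitive
\begin{equation}\label{primitive}
I(\theta)=e^{-2\lambda\theta}\Big(T(\theta)+\sum_ja_j\cot\tfrac12(\theta-\theta_j)\Big)
\end{equation}
with real $a_j\neq0$ and a real trigonometric polynomial $T$ of degree at most one, and $I(-\theta_j)\neq0$ for all $j$.
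\end{lem}

\begin{proof}
\emph{Step 1: the choice of the $\theta_j$.} Fix $\lambda>0$. For $0<\phi_1<\cdots<\phi_h<\pi$ put $\theta_j=(-1)^{h-j}\phi_j$ and
$$M=\prod_je^{-\lambda\theta_j}|\sin\theta_j|\ \prod_{i<j}\left|\frac{\sin\frac12(\theta_i+\theta_j)}{\sin\frac12(\theta_i-\theta_j)}\right| .$$
Group the $\phi_j$ into blocks: the pairs $(\phi_{h-1},\phi_h)$, $(\phi_{h-3},\phi_{h-2}),\ldots$, and the single point $\phi_1$ if $h$ is odd. For $a<b$ let $\sigma(a,b)=\sin\frac{b-a}2/\sin\frac{a+b}2$. Then $M$ is a product of one factor for each block and one factor for any two blocks. Since $\sin a\sin b\leq\sin^2\frac{a+b}2$, the factors of a pair $(a,b)$ and of a single point $b$ satisfy
\begin{align}
e^{-\lambda(b-a)}\sin a\,\sin b\ \sigma(a,b)&\leq\tfrac{b-a}2\,e^{-\lambda(b-a)}\sin\tfrac{a+b}2\leq\frac1{2e\lambda},\label{pair}\\
e^{-\lambda b}\sin b&\leq be^{-\lambda b}\leq\frac1{e\lambda}.\label{single}
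\end{align}
The factor which links such a block with a later pair $(a',b')$ is
\begin{equation}\label{link}
\frac{\sigma(a,b')\sigma(b,a')}{\sigma(a,a')\sigma(b,b')}\leq1,\qquad\mbox{respectively}\qquad\frac{\sigma(b,a')}{\sigma(b,b')}\leq1 .
\end{equation}
These two bounds hold because $\sigma$ is $\tanh$ of half the distance in the coordinate $\log\tan\frac\phi2$, and $\log\tanh$ is increasing and concave.

All factors are thus bounded. A block factor tends to zero if $\phi_1\to0$, if $\phi_h\to\pi$, or if a pair collapses. At the remaining boundary points a factor \eqref{link} tends to zero. So $M$ has an interior maximum, and we choose the $\theta_j$ there.

\emph{Step 2: the primitive.} The equations $\partial\log M/\partial\theta_j=0$ read
$$-2\lambda+2\cot\theta_j+\sum_{i\neq j}\Big(\cot\tfrac12(\theta_j+\theta_i)-\cot\tfrac12(\theta_j-\theta_i)\Big)=0 .$$
The left side is the logarithmic derivative of $\psi^2\sin\theta\,\sin^2\frac12(\theta-\theta_j)$ at $\theta_j$. So the double poles of $\psi^2\sin\theta$ have no residues. We can therefore remove them by subtracting the derivative of $e^{-2\lambda\theta}\sum a_j\cot\frac12(\theta-\theta_j)$ with suitable real $a_j\neq0$. What remains is $e^{-2\lambda\theta}$ times a rational function of $e^{i\theta}$ with at most simple poles at $0$ and $\infty$ and no other poles. This is a trigonometric polynomial of degree at most one, and integration gives \eqref{primitive}.

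\emph{Step 3: large $\lambda$.} Let $\lambda\to\infty$. Consider the test configuration with the single point at $1/\lambda$ and with pairs of length $1/\lambda$ starting at $\frac\pi2+j\lambda^{-1/2}$, $j=1,2,\ldots$. There every factor of $M$ is asymptotic to its upper bound in \eqref{pair}--\eqref{link}. Hence the same is true at the maximum. It follows that $\lambda(b-a)\to1$ and $a\to\frac\pi2$ for each pair, and $\lambda b\to1$ for the single point. For consecutive pairs we get $\lambda(a'-b)\to\infty$, since a finite limit point $s$ would give the limit $s(s+2)/(s+1)^2<1$ in \eqref{link}.

Fix $j$ and substitute $\theta=-\theta_j+\zeta/\lambda$. Let $\zeta$ run from $0$ to the imaginary unit and then horizontally to the right. By \eqref{primitive}, the integral of $\psi^2\sin\theta\,\dd\theta$ along this path is $-I(-\theta_j)$. Match each zero $\alpha$ of $\psi$ in $(-\pi,\pi)$ with the next pole $\alpha'$ on its right. Then $e^{\lambda\theta}\psi$ is the product of the quotients
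$$\frac{\sin\frac12(\theta-\alpha)}{\sin\frac12(\theta-\alpha')}=\cos\tfrac{\alpha'-\alpha}2+\sin\tfrac{\alpha'-\alpha}2\,\cot\tfrac{\theta-\alpha'}2 .$$
As $\alpha'-\alpha=O(1/\lambda)$, they are uniformly bounded on the path. Those with $\alpha\neq-\theta_j$ tend to $1$ for fixed $\zeta$. The remaining one tends to $\zeta/(\zeta-1)$ if $\phi_j$ belongs to a pair, and to $\zeta/(\zeta-2)$ if it is the single point. The quotient $\sin\theta/\sin(-\theta_j)$ is $O(1+|\zeta|)$ and tends to $1$, respectively $1-\zeta$. By dominated convergence, $\lambda e^{-2\lambda\theta_j}I(-\theta_j)/\sin\theta_j$ tends to
$$\int\frac{e^{-2\zeta}\zeta^2}{(\zeta-1)^2}\,\dd\zeta=-\frac12,\qquad\mbox{respectively}\qquad\int\frac{e^{-2\zeta}(1-\zeta)\zeta^2}{(\zeta-2)^2}\,\dd\zeta=\frac14 .$$
Here the primitives are $-e^{-2\zeta}\big(\frac12+\frac1{\zeta-1}\big)$ and $e^{-2\zeta}\big(\frac\zeta2+\frac74+\frac4{\zeta-2}\big)$. So $I(-\theta_j)\neq0$ for all $j$ when $\lambda$ is large.
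\end{proof}

\begin{thm}\label{bounds}
Let $\Ec$ be a rational spine curve of degree $n$ for which $0$ is admissible. Then
$$\frac{n+6}4\leq\deg\Cc\leq6n-4,\qquad\deg\Cc\neq6n-5 .$$
The upper bound is attained for every $n$. For every $D\geq2$, the lower bound is attained by a real surface of revolution of degree $D$, with $n=4D-6$.
\end{thm}

\begin{proof}
The inequalities follow from Proposition~\ref{quarter}, Theorem~\ref{offsets} and Corollary~\ref{gap}. If $\deg\Gamma>6n-6$, then $\deg\Gamma=6n-4$ and there is no flat pole, so $k_0\deg\Cc$ is even. This excludes $6n-5$ when $k_0=1$. When $k_0=2$ it is excluded by $2\leq\deg\Cc\leq3n-2$. A general offset for a curve with $\deg\Gamma=6n-4$ and nonconstant $c$ attains the upper bound.

For the lower bound, apply Lemma~\ref{charges} with $h=D-2$. Put
$$z=-\cos\theta,\qquad u_+(\theta)=I(\theta)/\psi(\theta)^2,\qquad u_-(\theta)=-u_+(-\theta).$$
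These are real rational functions of $t=\tan\frac\theta2$. As $\psi(-\theta)=1/\psi(\theta)$, the product $S=u_+u_-$ equals $-I(\theta)I(-\theta)$. It is even in $\theta$, hence a rational function of $z$. The derivatives of $I(\theta)$ and $I(-\theta)$ with respect to $z$ are $\psi^2$ and $\psi^{-2}$, so $\dd S/\dd z=u_--u_+$. Define the spine curve $x=(0,0,c_3,r)$ by
$$c_3=z+\tfrac12(u_--u_+),\qquad r=\tfrac12(u_++u_-).$$
Then $r^2=S+(c_3-z)^2$, and differentiation gives $r\,\dd r=(c_3-z)\,\dd c_3$. So the equations $F=\dd F=0$ become $y_3=z$ and $y_1^2+y_2^2=S(z)$. In particular the family is not a pencil, and $\Cc$ is the surface $y_1^2+y_2^2=S(y_3)$.

The function field of the spine curve contains $z=c_3-r\,\dd r/\dd c_3$ and the odd function $r$, which is nonzero by the pole count below. So $x$ is birational.

Over finite values of $z$, the poles of $u_+$ are the points $-\theta_j$, and they are double because $I(-\theta_j)\neq0$. Likewise $u_-$ has double poles at the $\theta_j$. At the two points over $z=\infty$, the function $u_+$ has at most simple poles. There $\dd z/\dd\theta\sim\pm iz$, and $\dd u_+=\dd z-u_+\,\dd\log\psi^2$ gives
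$$u_+\sim\frac z{1\pm2i\lambda},\qquad u_-\sim\frac{-z}{1\mp2i\lambda} .$$
So $x$ has simple poles at these two points, and $n=4h+2$.

The function $S(z)$ has $h$ simple finite poles, and $S\sim-z^2/(1+4\lambda^2)$ at infinity. After clearing the denominator, the equation of $\Cc$ is irreducible of degree $h+2=D$. Finally, $S$ is positive for some real $\theta$, so $\Cc$ is a real surface. For $h\geq1$ this holds near a simple pole. For $h=0$ we have $S=(4\lambda^2\sin^2\theta-\cos^2\theta)/(1+4\lambda^2)^2$.
\end{proof}

\section{Examples and special cases.}

Polynomial case. A polynomial spine curve has a single pole, of order $n$. If $\deg\ip xx>n$, then \eqref{main1} gives
$$\deg\Gamma=2n-2-2\deg\gcd(x')+\deg\ip xx .$$
Otherwise the last term is replaced by $n-\rho_\infty$. So the bound $4n-2$ is attained exactly when there is no finite cusp and the leading coefficient is non-isotropic. For the curve $(3t^2+1,4t^2+t,0,5t^2)$ of \cite{DZ}, $\ip xx$ is a cubic, and we recover the degree $5$ computed there.

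\begin{exmp}
By Theorem~\ref{values}, the lists of degrees in \cite[Section 7]{DZ} are complete for $n=2$ and $n=3$. For $n=4$ only the value $7$ is missing. It is attained by $x=t^2(2t,0,t^2-1,t^2+1)$, a curve of the type \eqref{cone} with its pole moved to infinity. Here $F=U+At^2+Bt^3+Ct^4$ with $U=\ip yy$, $A=2(y_3+y_4)$, $B=-4y_1$ and $C=2(y_4-y_3)$. Removing the factor $U$ from the discriminant gives the equation of $\Gamma$:
$$256C^3U^2-(128A^2C^2-144AB^2C+27B^4)U+16A^4C-4A^3B^2=0 .$$
\end{exmp}

\begin{exmp}
For the ellipse $x=(0,0,8t,3-3t^2)/(1+t^2)$ we have $\deg\Gamma=8$ and $k_0=2$. Both poles are improper, and \eqref{beta} gives $\beta_P(0)=1$ at $t=\pm1$ and $0$ at all other finite points. So $2\deg\Cc=8-4$, in agreement with the double ellipsoid found in \cite{DZ}.
\end{exmp}

\begin{exmp}
Put $z=2t^2-2$ and
$$x=\Big(0,\ 0,\ z+1-\frac{32}{z^2},\ \frac{2t(z^2-4z+16)}{z^2}\Big).$$
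This curve has degree $6$. It has cusps at $t=\pm i$, flat poles with $\delta_P=1$ at $t=\pm1$, and an improper pole with $\delta_P=4$ at infinity. So $\gamma=5$ and $\deg\Gamma=16$. The five finite zeros of $r$ have $\beta_P(0)=1$, and $k_0=2$. The canal surface is the cubic
$$y_3(y_1^2+y_2^2)=2y_3^2-13y_3+64,$$
which attains the lower bound of Theorem~\ref{bounds}. All but finitely many of its offsets have degree $16$.
\end{exmp}

\end{document}
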